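# A short proof of the characterization of product-form feature allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battiston, Favaro, Roy and Teh proved that, apart from degenerate cases, the consistent exchangeable feature allocations of product form are mixtures of Indian buffet processes or of beta–Bernoulli models. Their proof uses the boundary theory of Markov chains and three separate asymptotic analyses. We give a short elementary proof. After a rescaling, the consistency recursion says that the rows of the unknown array are the Taylor coefficients of one function at a sequence of points. A single passage to the limit identifies that function. The proof includes uniqueness of the mixing measure and all degenerate cases. It also classifies the larger family with triangular weights that those authors proposed for further study.

## 1. The theorem

Write $[n]=\{1,\dots,n\}$ and $(x)_n=x(x+1)\cdots(x+n-1)$. Empty products and $0^0$ equal $1$. A term containing $\binom Nk$ is zero when $k>N$. A *mixture* is an integral against a probability measure.

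An ordered feature allocation of $[n]$ is a finite, possibly empty, list of nonempty subsets of $[n]$, called features. Give a list whose sets have sizes $m_1,\dots,m_k$ the weight $\pi_n(m_1,\dots,m_k)\ge0$, where $\pi_n$ is symmetric. The sequence $\pi=(\pi_n)_{n\ge1}$ is *consistent* if

$$
\pi_n(m_1,\dots,m_k)=\sum_{j\ge0}\binom{k+j}{j}\sum_{z\in\{0,1\}^k}\pi_{n+1}(m_1+z_1,\dots,m_k+z_k,\underbrace{1,\dots,1}_{j}). \tag{1}
$$

The right side is the total weight of the lists that reduce to a given list when individual $n+1$ is deleted. Hence (1) forces all the $\pi_n$ to have the same total mass. If this mass is $1$, then $\pi$ is a *consistent exchangeable feature probability function* (EFPF) [4]. It has *product form* if

$$
\pi_n(m_1,\dots,m_k)=V_{n,k}\prod_{l=1}^kW_{m_l}U_{n-m_l} \tag{2}
$$

for nonnegative weights $(V_{n,k})_{n\ge1,k\ge0}$, $(W_m)_{m\ge1}$ and $(U_m)_{m\ge0}$.

Consider two families of weights, each with associated constants $c_n$:

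$$
\begin{array}{llll}
\text{(I)}\quad W_m=(1-\alpha)_{m-1}, & U_m=(\theta+\alpha)_m, & c_n=\theta+n & (\alpha<1,\ \theta>-\alpha);\\[3pt]
\text{(II)}\quad W_m=p^{m-1}, & U_m=(1-p)^m, & c_n=1 & (0\le p\le1).
\end{array}
$$

**Theorem 1.**

**(a)** *The consistent EFPFs of product form are exactly the functions that can be written as (2) with $W,U$ in family (I) or (II) and with $V\ge0$ satisfying*

$$
\sum_{k\ge0}V_{1,k}=1,\qquad V_{n,k}=c_n^k\sum_{j\ge0}\binom{k+j}{j}U_n^j\,V_{n+1,k+j}. \tag{3}
$$

**(b)** *Fix $(\alpha,\theta)$ or $p$. The nonnegative solutions of (3) are exactly the mixtures, over $\gamma\in[0,\infty)$ or $N\in\{0,1,2,\dots\}$, of the following arrays. The mixing measure is unique.*

- *For $0\le\alpha<1$, the Indian buffet arrays (three-parameter if $\alpha>0$, two-parameter if $\alpha=0$):*
$$
\frac1{k!}\left(\frac{\gamma}{(\theta+1)_{n-1}}\right)^k\exp\left(-\gamma\sum_{i=0}^{n-1}\frac{(\theta+\alpha)_i}{(\theta+1)_i}\right).
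$$
- *For $\alpha<0$, the beta–Bernoulli arrays:*
$$
\binom Nk\left(\frac{-\alpha}{(\theta+\alpha)_n}\right)^k\left(\frac{(\theta+\alpha)_n}{(\theta)_n}\right)^N.
$$
- *For $p=0$, the arrays $\gamma^ke^{-n\gamma}/k!$.*
- *For $0<p\le1$, the arrays $\binom Nk p^k(1-p)^{n(N-k)}$.*

Uniqueness makes the map from mixing measures to solutions an affine bijection. The listed arrays are therefore exactly the extreme solutions.

Family (I) gives Theorem 1.1 of the arXiv version of [1]. That statement omits family (II), which is needed for the "only if" direction to be true. For example, take one feature that each individual has independently with probability $1/2$. Then $\pi_3(1)\pi_3(3)/\pi_3(2)^2=1$, whereas in family (I) this ratio is $(1+\frac1{1-\alpha})(1+\frac1{\theta+\alpha})>1$. The abstract of the journal version of [1] allows for "degenerate limits", and I claim no novelty for these cases.

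## 2. Previous work and what is new

The only previous proof I know is that of Battiston, Favaro, Roy and Teh [1]. My comparisons refer to its arXiv text. It follows the strategy of Gnedin and Pitman [10] for Gibbs partitions, and proves part (b) in four stages:

1. It identifies the solutions with laws of Markov chains and verifies the hypotheses of Dynkin's theory of extreme points [6].
2. It computes the multistep backward transition probabilities.
3. It finds their limits along paths, separately for $\alpha>0$, $\alpha=0$ and $\alpha<0$, using Gauss's hypergeometric theorem and gamma-function asymptotics.
4. It proves extremality, using for $\alpha\ge0$ a strong law for the Indian buffet process [3].

Ghilotti, Camerlenghi and Rigon [9] quote the theorem from [1] and develop the distribution theory of these models. Beraha, Camerlenghi and Ghilotti [2] use Palm calculus to prove a related predictive characterization of mixed Poisson and mixed binomial priors. They also rely on [1] for the product-form theorem.

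**What is new.** The proof below needs none of the four stages. It rests on the observation that (3), after rescaling, is the formula for moving the centre of a power series. Beyond elementary facts about series and integrals, it uses only Helly's selection theorem and Weierstrass's approximation theorem. The parameters $\alpha,\theta$ enter the classification only through one telescoping identity. The proof of (a) allows zero weights. Section 6, which is not needed for Theorem 1, answers the question posed in [1, §3].

**Borrowed ideas.** The limit (7) below is the device Feller uses to prove Bernstein's theorem on completely monotone functions [8, §XIII.4]; see also Dubuc [5]. Lemma 2 is a discrete-time form of the classical dichotomy between mixed Poisson and mixed binomial processes, known for point processes with the order statistic property [7, 12]. Comparing successive weights in the proof of (a) follows [1, 10]. None of these results is assumed.

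## 3. The recursion is Taylor's formula

**Lemma 2.** *Let $1=t_1\le t_2\le\cdots$ be real numbers and let $T=\lim t_n\le\infty$. A nonnegative array $v$ satisfies*

$$
\sum_{k\ge0}v_{1,k}=1,\qquad v_{n,k}=\sum_{j\ge0}\binom{k+j}{j}(t_{n+1}-t_n)^j\,v_{n+1,k+j} \tag{4}
$$

*if and only if it is a mixture, over $\gamma\in[0,\infty)$ or $N\in\{0,1,2,\dots\}$, of the arrays*

$$
\frac{\gamma^k}{k!}e^{-\gamma t_n}\quad(\text{if }T=\infty),\qquad\quad \binom Nk T^{-k}\Bigl(1-\frac{t_n}T\Bigr)^{N-k}\quad(\text{if }T<\infty). \tag{5}
$$

*The mixing measure is unique.*

**Proof.** The arrays (5) satisfy (4), by the exponential series and the binomial theorem respectively. So do their mixtures, since all terms are nonnegative.

Conversely, let $v$ satisfy (4). For $0\le t\le t_n$, the binomial theorem gives

$$
\sum_kv_{n,k}(t_n-t)^k=\sum_{k,j}\binom{k+j}{j}(t_n-t)^k(t_{n+1}-t_n)^jv_{n+1,k+j}=\sum_rv_{n+1,r}(t_{n+1}-t)^r .
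$$

These series therefore define a single function $F$ on $\bigcup_n[0,t_n]$. Taking $n=1$ shows that $F(0)=1$. With $q_{n,k}=v_{n,k}t_n^k$, we have for every $n$

$$
F(t)=\sum_kq_{n,k}\Bigl(1-\frac t{t_n}\Bigr)^k\quad(0\le t\le t_n),\qquad\quad\sum_kq_{n,k}=1. \tag{6}
$$

The series converges uniformly, so $F$ is continuous on each $[0,t_n]$.

The function $F$ determines $v$, because a power series determines its coefficients. For the arrays (5), $F(t)$ equals $e^{-\gamma t}$ and $(1-t/T)^N$ respectively. So it suffices to show that $F$ is a mixture of these functions in exactly one way.

*Case $T=\infty$.* Let $\mu_n$ be the probability measure with mass $q_{n,k}$ at $k/t_n$. For $s>0$, (6) and continuity give

$$
\int e^{-s\gamma}\mu_n(d\gamma)=F\bigl(t_n(1-e^{-s/t_n})\bigr)\longrightarrow F(s). \tag{7}
$$

By Helly's theorem, a subsequence of $(\mu_n)$ converges weakly to a probability measure $\mu$ on the compact space $[0,\infty]$. The function $e^{-s\gamma}$, given the value $0$ at $\gamma=\infty$, is continuous on this space. Hence

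$$
F(s)=\int_{[0,\infty)}e^{-s\gamma}\mu(d\gamma).
$$

Letting $s\downarrow0$ shows that $\mu([0,\infty))=1$. The numbers $F(1),F(2),\dots$ are the moments of the bounded variable $e^{-\gamma}$, so they determine $\mu$ by Weierstrass's theorem.

*Case $T<\infty$.* The term $j=0$ of (4) gives $v_{n,k}\ge v_{n+1,k}$. Hence $q_k=\lim_nv_{n,k}t_n^k$ exists. For fixed $t>0$, the $k$th term of the series for $F(t)$ in (6) is at most $(1-t/T)^k$, which is summable. Dominated convergence gives

$$
F(t)=\sum_{N\ge0}q_N\Bigl(1-\frac tT\Bigr)^N .
$$

Letting $t\downarrow0$ shows that $\sum_Nq_N=1$. The $q_N$ are unique, being the coefficients of a power series. ∎

## 4. Proof of Theorem 1(b)

Put

$$
D_n=c_1\cdots c_{n-1},\qquad h_n=\frac{U_n}{D_{n+1}},\qquad t_n=h_0+\dots+h_{n-1},\qquad v_{n,k}=D_n^kV_{n,k}.
$$

Then $D_1=t_1=1$, and multiplying the recursion in (3) by $D_n^k$ turns (3) into (4). By Lemma 2, the solutions of (3) are the mixtures of the arrays (5) divided by $D_n^k$, and the mixing measure is unique. It remains to find $T$.

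**Family (I).** Here $D_n=(\theta+1)_{n-1}$ and $h_n=(\theta+\alpha)_n/(\theta+1)_n>0$. The relation $(\theta+n+1)h_{n+1}-(\theta+n)h_n=\alpha h_n$ telescopes to

$$
(\theta+n)h_n=\theta+\alpha t_n. \tag{8}
$$

If $T=\sum h_n$ is finite, the limit $\theta+\alpha T$ of (8) must be zero, because the harmonic series diverges.

For $\alpha\ge0$ this is impossible, since $\theta+\alpha T\ge\theta+\alpha>0$. So $T=\infty$. The first array in (5), divided by $D_n^k$, is the Indian buffet array.

For $\alpha<0$, positivity of (8) gives $t_n<-\theta/\alpha$. So $T$ is finite, and therefore $T=-\theta/\alpha$. Using (8) again,

$$
1-\frac{t_n}T=\frac{(\theta+n)h_n}{\theta}=\frac{(\theta+\alpha)_n}{(\theta)_n},\qquad\quad\frac1{TD_n}=\frac{-\alpha}{(\theta)_n}.
$$

The second array in (5), divided by $D_n^k$, is thus the beta–Bernoulli array.

**Family (II).** Here $D_n=1$ and $h_n=(1-p)^n$. If $p=0$, then $t_n=n$ and $T=\infty$. If $p>0$, then $T=1/p$ and $1-t_n/T=(1-p)^n$. In both cases (5) is the stated array. ∎

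## 5. Proof of Theorem 1(a)

Write $G_{n,m}=W_mU_{n-m}$ for $1\le m\le n$, so that

$$
\pi_n(m_1,\dots,m_k)=V_{n,k}\prod_{l=1}^kG_{n,m_l}. \tag{9}
$$

We may multiply row $n$ of $G$ by any $\lambda_n>0$ without changing $\pi$, provided we divide $V_{n,k}$ by $\lambda_n^k$. Call an EFPF *null* if, for every $n$, it gives the empty list probability one.

**Lemma 3.** *Let $\pi$ have the form (9), with arbitrary nonnegative arrays $V$ and $G$, and put*

$$
S_{n,k}=\sum_{j\ge0}\binom{k+j}{j}G_{n+1,1}^j\,V_{n+1,k+j}.
$$

*If $\pi$ is a non-null consistent EFPF, then no row of $G$ is identically zero, and there are constants $c_n>0$ such that*

$$
G_{n+1,m}+G_{n+1,m+1}=c_nG_{n,m},\qquad V_{n,k}=c_n^kS_{n,k} \tag{10}
$$

*for all $1\le m\le n$ and $k\ge0$. Conversely, (10) implies (1).*

**Proof.** The sum over $z$ in (1) factorizes. With the convention $0\cdot\infty=0$, equation (1) reads

$$
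V_{n,k}\prod_{l=1}^kG_{n,m_l}=S_{n,k}\prod_{l=1}^k\bigl(G_{n+1,m_l}+G_{n+1,m_l+1}\bigr). \tag{11}
$$

This proves the converse.

Now let $\pi$ be a non-null consistent EFPF. The probability that individual $1$ has a feature does not depend on $n$, by consistency, and it is positive, by exchangeability. So for each $n$ there are $k\ge1$ and $m_1,\dots,m_k$ for which (11) is positive. Every factor in it is then positive and finite. In particular, row $n$ of $G$ is not zero.

Keep this $k$ and $m_2,\dots,m_k$ fixed and let $m_1$ vary. This gives the first identity in (10). For the second, substitute the first into (11), now with arbitrary $k$, and choose all the $m_l$ so that $G_{n,m_l}>0$. ∎

**Sufficiency.** Families (I) and (II) satisfy the first identity in (10) with their stated constants $c_n$, because

$$
(\theta+\alpha+n-m)+(m-\alpha)=\theta+n,\qquad(1-p)+p=1.
$$

Since $G_{n+1,1}=U_n$, the second identity in (10) is the recursion in (3). Since $G_{1,1}=1$, the total mass of $\pi_1$ is $\sum_kV_{1,k}$. So (3) yields a consistent EFPF.

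**Necessity.** The null EFPF is represented in either family by $V_{n,k}=\mathbf 1_{\{k=0\}}$, which satisfies (3). Let $\pi$ be non-null. It suffices to bring $G$ into family (I) or (II) by rescaling its rows. Lemma 3, applied to the new representation, then gives (3).

Since $W_1U_0=G_{1,1}>0$, we may assume that $W_1=U_0=1$. Put $a=W_2$ and $b=U_1$. The first identity in (10) is

$$
W_mU_{n+1-m}+W_{m+1}U_{n-m}=c_nW_mU_{n-m}. \tag{12}
$$

Its cases $m=n$ and $m=1$ give

$$
W_{n+1}=(c_n-b)W_n,\qquad U_n=(c_n-a)U_{n-1},\qquad c_1=a+b. \tag{13}
$$

In particular, once $W$ or $U$ reaches zero, it stays zero.

If $a=0$, each row of $G$ is therefore a positive multiple of $(1,0,\dots,0)$. This is family (II) with $p=0$. If $b=0$, each row is a positive multiple of $(0,\dots,0,1)$, which is family (II) with $p=1$.

Suppose that $a,b>0$. Apply (12) with $(n,m)$ replaced by $(n+1,2)$ and by $(n+1,n)$, and substitute (13). With $\tau=c_2-c_1$, the results are

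$$
aU_{n-1}\,(c_{n+1}-c_n-\tau)=0,\qquad bW_n\,(c_{n+1}-c_n-\tau)=0\qquad(n\ge1).
$$

At least one of $W$ and $U$ has no zero term, since otherwise the rows of $G$ would vanish for large $n$. Hence $c_n=a+b+(n-1)\tau$. All $c_n$ are positive, so $\tau\ge0$. Now (13) gives

$$
W_m=\prod_{i=0}^{m-2}(a+i\tau),\qquad U_m=\prod_{i=0}^{m-1}(b+i\tau).
$$

If $\tau>0$, divide row $n$ of $G$ by $\tau^{n-1}$. This gives family (I), with $1-\alpha=a/\tau$ and $\theta+\alpha=b/\tau$. If $\tau=0$, divide row $n$ by $(a+b)^{n-1}$. This gives family (II), with $p=a/(a+b)$.

This completes the proof of Theorem 1. ∎

## 6. A by-product: arbitrary triangular weights

In [1, §3] the authors propose studying the class (9) with an arbitrary triangular array $G$, and expect its characterization to be much more complicated. Lemmas 2 and 3 already apply to this class. The only additional input is Hausdorff's moment theorem [11; 8, §VII.3], in the following form:

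> The nonnegative arrays $(g_{i,j})_{i,j\ge0}$ with $g_{0,0}=1$ and $g_{i,j}=g_{i+1,j}+g_{i,j+1}$ are exactly the arrays $g_{i,j}=\int x^i(1-x)^j\Lambda(dx)$, where $\Lambda$ is a probability measure on $[0,1]$.

**Theorem 4.** *The consistent EFPFs of the form (9) are exactly the functions that can be written in that form with*

$$
G_{n,m}=\int x^{m-1}(1-x)^{n-m}\Lambda(dx)
$$

*for a probability measure $\Lambda$ on $[0,1]$, and with $V$ a mixture of the arrays (5), where*

$$
t_n=\sum_{i=0}^{n-1}\int(1-x)^i\Lambda(dx),\qquad T=\int x^{-1}\Lambda(dx)\in[1,\infty].
$$

**Proof.** Such a $G$ satisfies the first identity in (10) with $c_n=1$. It also has $G_{1,1}=1$ and $G_{n+1,1}=t_{n+1}-t_n$. So the second identity in (10), together with total mass one, is exactly (4) for $V$. By Lemma 2, this holds if and only if $V$ is a mixture of the arrays (5). Lemma 3 now gives sufficiency.

For necessity, the null EFPF corresponds to $\gamma=0$ or $N=0$. Otherwise apply Lemma 3 and divide row $n$ of $G$ by $G_{1,1}c_1\cdots c_{n-1}$. The new representation has $G_{1,1}=1$ and satisfies (10) with $c_n=1$. Hausdorff's theorem, applied to $g_{i,j}=G_{i+j+1,\,i+1}$, gives $\Lambda$. The previous paragraph then identifies $V$. ∎

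The same Poisson–binomial alternative appears in [2, §4]. There it is derived from a predictive hypothesis on a labelled point-process model with strictly positive feature probabilities. Theorem 4 assumes only (1) and (9), and allows $\Lambda$ to have an atom at $0$.

## References

1. M. Battiston, S. Favaro, D. M. Roy and Y. W. Teh, A characterization of product-form exchangeable feature probability functions. arXiv:1607.02066 (2016); *Ann. Appl. Probab.* 28 (2018), 1423–1448.
2. M. Beraha, F. Camerlenghi and L. Ghilotti, Extended feature allocation models. arXiv:2502.10257.
3. P. Berti, I. Crimaldi, L. Pratelli and P. Rigo, Central limit theorems for an Indian buffet model with random weights. *Ann. Appl. Probab.* 25 (2015), 523–547.
4. T. Broderick, J. Pitman and M. I. Jordan, Feature allocations, probability functions, and paintboxes. *Bayesian Anal.* 8 (2013), 801–836.
5. S. Dubuc, Le théorème de Bernstein sur les fonctions complètement monotones. *Canad. Math. Bull.* 12 (1969).
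6. E. B. Dynkin, Sufficient statistics and extreme points. *Ann. Probab.* 6 (1978), 705–730.
7. P. D. Feigin, On the characterization of point processes with the order statistic property. *J. Appl. Probab.* 16 (1979), 297–304.
8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
9. L. Ghilotti, F. Camerlenghi and T. Rigon, Bayesian analysis of product feature allocation models. *J. R. Stat. Soc. Ser. B*, doi:10.1093/jrsssb/qkaf058; arXiv:2408.15806.
10. A. Gnedin and J. Pitman, Exchangeable Gibbs partitions and Stirling triangles. *J. Math. Sci.* 138 (2006), 5674–5685.
11. F. Hausdorff, Summationsmethoden und Momentfolgen I. *Math. Z.* 9 (1921), 74–109.
12. P. S. Puri, On the characterization of point processes with the order statistic property without the moment condition. *J. Appl. Probab.* 19 (1982), 39–51.
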